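\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\zd}{{\mathbb{Z}^d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ey}{\mathbf{E}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{cov}

\title{A short proof of uniqueness of ergodic component for
$\nabla\phi$ systems with non-convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lattice gradient models whose potential fails to be convex by an amount which is small in $L^q$. Cotar and Deuschel proved that such a model has at most one ergodic $\nabla\phi$-Gibbs measure for each tilt. We give a short, self-contained proof, with no coarse graining and no dynamics. It rests on a one-dimensional Sobolev inequality, which absorbs the non-convexity into the second-derivative term of Bochner's formula. The proof needs a weaker smallness condition than the original one, and shows that the measure is a Lipschitz function of the tilt.
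\end{abstract}

\section{Introduction}

\subsection{The setup}

An interface is described by real heights $\phi=(\phi(x))_{x\in\zd}$, $d\ge1$. A \emph{bond} is a pair $b=(x,x+e_i)$ with $x\in\zd$ and $1\le i\le d$, and we put
\[
\nabla\phi(b)=\nabla_i\phi(x)=\phi(x+e_i)-\phi(x).
\]
For a finite set $\Lambda\subset\zd$, let $\partial\Lambda$ be its outer vertex boundary and let $\B_\Lambda$ be the set of bonds with at least one endpoint in $\Lambda$. We write
\[
\|\nabla\phi\|_\Lambda^2=\sum_{b\in\B_\Lambda}\nabla\phi(b)^2 .
\]
Throughout, $\beta>0$ and the potential $U\in C^2(\RR)$ is even, with
\begin{equation}\tag{A0}\label{A0}
U(s)\ge As^2-B\qquad\text{for some }A>0,\ B\in\RR .
\end{equation}
The finite volume Gibbs measure with boundary condition $\psi\in\RR^\zd$ is the probability measure $\nu_{\Lambda,\psi}$ under which $\phi=\psi$ outside $\Lambda$ and $(\phi(x))_{x\in\Lambda}$ has density proportional to $e^{-H(\phi)}$, where
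\[
H(\phi)=\sum_{b\in\B_\Lambda}W(\nabla\phi(b)),\qquad W:=2\beta U .
\]
The factor $2$ matches the normalization of \cite{CD}, where each bond is counted in both directions.

\subsection{General definitions and notation}

Let $\chi=\{\nabla\phi:\phi\in\RR^\zd\}$ be the space of gradient fields. For $\eta\in\chi$, let $\phi^\eta$ be the height function with gradient $\eta$ and $\phi^\eta(0)=0$. If $F$ is a function of the gradients, $\nu_{\Lambda,\psi}(F)$ stands for the mean of $F(\nabla\phi)$ under $\nu_{\Lambda,\psi}$.

As in \cite{CD}, $\mathcal G_\beta$ is the set of probability measures $\mu$ on $\chi$ which satisfy the DLR equations and have $\mu(\eta(b)^2)<\infty$ for all $b$. We use the DLR equations only in the form
\begin{equation}\label{dlr}
\mu(F)=\int\nu_{\Lambda,\phi^\eta}(F)\,\mu(\mathrm d\eta)
\end{equation}
for cubes $\Lambda$ and bounded measurable $F$. (If $d=1$, one may also define the DLR equations without fixing the sum of the gradients in $\B_\Lambda$. Conditioning on that sum then gives \eqref{dlr}.)

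Shift-invariance and ergodicity refer to the group of all translations of $\zd$. A shift-invariant $\mu$ has \emph{tilt} $u\in\RR^d$ if $\mu(\eta(x,x+e_i))=u_i$ for all $x$ and $i$. We denote by $C^1_b$ the bounded $C^1$ functions of finitely many variables which have bounded derivatives. For such a function $F$ of the bond variables we set
\[
\partial_bF=\partial F/\partial\eta(b),\qquad [F]=\sum_b\|\partial_bF\|_\infty .
\]

\subsection{Results}

When $U''$ lies between two positive constants, Funaki and Spohn \cite{FS} proved that the tilt determines an ergodic measure in $\mathcal G_\beta$. They did so by coupling two infinite systems of Langevin equations. Sheffield \cite{Sh} treated convex potentials by cluster swapping. Without convexity the statement can fail, as Biskup and Koteck\'y \cite{BK} showed.

Cotar and Deuschel \cite{CD} considered potentials $U=V+g$, with $V,g\in C^2(\RR)$ and
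\begin{equation}\tag{A1}\label{A1}
C_1\le V''\le C_2,\qquad 0<C_1<C_2,\qquad g''\le0 .
\end{equation}
After rearranging the constants, their two smallness conditions read
\begin{align}
(2d\beta C_2)^{\frac1{2q}}\,\|g''\|_{L^q(\RR)}&<\frac{C_1}{2}\sqrt{\frac{C_1}{C_2}}\qquad\text{for some }q\in[1,\infty),\tag{A2}\label{A2}\\
(2d\beta C_2)^{\frac34}\,\|g'\|_{L^2(\RR)}&\le\frac{C_1}{2}\sqrt{\frac{C_1}{C_2}}.\tag{A3}\label{A3}
\end{align}
Their main theorem is the following.

\begin{thm}[Uniqueness of ergodic component, {\cite[Theorem 1.8]{CD}}]\label{main}
Suppose that $U=V+g$ satisfies \eqref{A0}, \eqref{A1}, and one of \eqref{A2} and \eqref{A3}. Then for each $u\in\RR^d$ the set $\mathcal G_\beta$ contains at most one shift-invariant ergodic measure with tilt $u$.
\end{thm}

The proof in \cite{CD} integrates out the odd sites and shows that the even sites carry a Gibbs measure with a uniformly convex many-body Hamiltonian. It then adapts the dynamical coupling of \cite{FS} to that Hamiltonian and transfers the result back to $\zd$. Deuschel, Nishikawa and Vignaud \cite{DNV} later obtained the hydrodynamic limit for potentials of this type. Recently Buchholz, Cotar and Schweiger \cite{BCS} proved Poincar\'e inequalities and scaling limits at zero tilt for a large non-convex class, in which uniqueness need not hold. Their introduction surveys the present state of the subject. To our knowledge, the known proofs of Theorem~\ref{main} all pass through a reduction to a convex model.

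We work with the original model, under a single assumption: for some $0<C_1\le C_2$ and $q\in[1,\infty)$,
\begin{equation}\tag{B}\label{Bc}
U''\le C_2\qquad\text{and}\qquad
(2d\beta C_2)^{\frac1{2q}}\,\big\|(C_1-U'')_+\big\|_{L^q(\RR)}\le\frac{C_1}{2}.
\end{equation}
Here $U''$ may be unbounded below. Put $\gamma=1+\sqrt{2C_2/C_1}$.

\begin{thm}[Lipschitz dependence on the tilt]\label{lip}
Assume \eqref{A0} and \eqref{Bc}. If $\mu,\bar\mu\in\mathcal G_\beta$ are shift-invariant and ergodic, with tilts $u$ and $\bar u$, then
\[
|\mu(F)-\bar\mu(F)|\le\gamma\sqrt d\,[F]\,|u-\bar u|\qquad\text{for all }F\in C^1_b,
\]
where $|\cdot|$ is the Euclidean norm. In particular, $u=\bar u$ implies $\mu=\bar\mu$.
\end{thm}

Theorem~\ref{lip} contains Theorem~\ref{main}. Indeed, \eqref{A1} gives $U''\le C_2$ and $(C_1-U'')_+\le|g''|$. Hence \eqref{A2} implies \eqref{Bc}, with the factor $\sqrt{C_1/C_2}$ to spare. Under \eqref{A1} and \eqref{A3}, the function $g'$ is monotone and square integrable on $\RR$. It therefore vanishes, and \eqref{Bc} holds trivially. A version of \eqref{A3} which allows $g'\neq0$ is treated in Remark~\ref{rem:g'}.

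The idea of the proof is to move one boundary condition to another along a straight line. The derivative of a Gibbs expectation along this line is essentially a covariance, which Bochner's formula controls through a quadratic form. The form is the sum of the Hessian of $H$ and a non-negative term containing derivatives in the heights. For convex potentials one usually discards this second term. We keep it, and show that it compensates for the negative part of the Hessian, one bond at a time. It follows that changing the boundary condition costs no more than the Dirichlet norm of an interpolating function. For two ergodic measures with equal tilts this cost is small compared with the volume.

Several ingredients come from earlier work. The quadratic form is that of Helffer and Sj\"ostrand \cite{HS}; it is used for gradient models, with the second term discarded, in \cite[Section 3]{CDM}. Estimating that term by means of one-site conditional measures is Helffer's method for spin systems with a single-site potential \cite{He}; see also Ledoux \cite{Le}. The observation that an upper bound on $U''$ spreads out the one-site laws, so that an $L^q$ norm measures the perturbation, is from \cite{CDM,CD}. Lemma~\ref{oned} is a variant of Keller's bound on the lowest eigenvalue of a Schr\"odinger operator \cite{Ke}. Comparing two ergodic states through a boundary term of small energy goes back to \cite{FS}, and the local averaging in Lemma~\ref{interp} is familiar from homogenization. That concentration forces uniqueness is known for finite spin spaces \cite{CMRU}. Our contribution is Theorem~\ref{coer}, together with its use through Theorem~\ref{stab} in place of both the coarse graining and the dynamics.

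Beyond calculus and measure theory, we use two classical facts.
\begin{itemize}
\item \emph{The mean ergodic theorem.} The averages of a stationary, ergodic, square integrable field on $\zd$ over the cubes $\{1,\dots,\ell\}^d$ converge in $L^2$ to its mean.
\item \emph{Interior elliptic regularity.} A distributional solution of $\Delta r+a\cdot Dr=0$ on $\RR^n$, with $a$ smooth, is smooth.
\end{itemize}

Section~2 proves that the quadratic form is coercive. Section~3 bounds the effect of a change of boundary condition. Section~4 deduces Theorem~\ref{lip}.

\section{Coercivity of the Helffer--Sj\"ostrand form}

This section contains the only step which deals with the lack of convexity. Put $c_1=2\beta C_1$, $c_2=2\beta C_2$ and $k=(c_1-W'')_+$. Then \eqref{Bc} becomes
\begin{equation}\label{W}
c_1-k\le W''\le c_2,\qquad (dc_2)^{\frac1{2q}}\|k\|_{L^q(\RR)}\le\frac{c_1}{2}.
\end{equation}
For the moment we also assume that
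\begin{equation}\tag{S}\label{S}
W\in C^\infty(\RR)\quad\text{and}\quad W''\text{ is bounded}.
\end{equation}
No constant will depend on \eqref{S}, and we remove it at the end of Section~3.

\subsection{Definition and main result}

Fix $\Lambda$ and $\psi$. We regard $\nu_{\Lambda,\psi}$ as a measure on $\RR^\Lambda$, write $\ey$ for its expectation, and set $\partial_x=\partial/\partial\phi(x)$ for $x\in\Lambda$.

A \emph{vector field} is a family $v=(v_y)_{y\in\Lambda\cup\partial\Lambda}$ of functions in $C^1_b(\RR^\Lambda)$. For $b=(x,x+e_i)\in\B_\Lambda$ we write $\nabla v(b)=v_{x+e_i}-v_x$. Define a symmetric bilinear form on vector fields by
\[
Q(v,\tilde v)=\ey\sum_{x\in\Lambda}\ \sum_{y\in\Lambda\cup\partial\Lambda}\partial_xv_y\,\partial_x\tilde v_y
+\ey\sum_{b\in\B_\Lambda}W''(\nabla\phi(b))\,\nabla v(b)\,\nabla\tilde v(b).
\]

\begin{thm}[Coercivity]\label{coer}
Assume \eqref{A0}, \eqref{Bc} and \eqref{S}. Then every vector field $v$ satisfies
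\[
Q(v,v)\ge\frac{c_1}{2}\,\ey\|\nabla v\|_\Lambda^2 .
\]
\end{thm}

The proof needs one inequality on the real line.

\begin{lemma}\label{oned}
Let $K\in C^2(\RR)$ grow at least quadratically and have a bounded second derivative, with $K''\le2\kappa$ for some $\kappa>0$. Then for all non-negative $k\in L^q(\RR)$ and all $w\in C^1_b(\RR)$,
\[
\int k\,w^2e^{-K}\le\kappa^{\frac1{2q}}\|k\|_{L^q(\RR)}\int\Big(w^2+\frac{(w')^2}{2\kappa}\Big)e^{-K}.
\]
\end{lemma}

\begin{proof}
Put $z=we^{-K/2}$ and $T=\int(w')^2e^{-K}$. By homogeneity we may assume that $\int z^2=1$. Differentiation gives
\[
(z')^2+\tfrac12(K'z^2)'=\Big((w')^2+\tfrac12K''w^2-\tfrac14(K')^2w^2\Big)e^{-K}\le(w')^2e^{-K}+\kappa z^2 .
\]
Since $K'z^2$ vanishes at $\pm\infty$, integrating yields $\int(z')^2\le\kappa+T$. Moreover $z$ vanishes at $\pm\infty$, so
\begin{equation}\label{sup}
\|z\|_\infty^2\le\frac12\int|(z^2)'|\le\|z\|_2\|z'\|_2\le(\kappa+T)^{1/2}.
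\end{equation}
By Jensen's inequality for the probability density $z^2$,
\[
\int kz^2\le\Big(\int k^qz^2\Big)^{1/q}\le\|k\|_{L^q}\,(\kappa+T)^{\frac1{2q}}
\le\kappa^{\frac1{2q}}\|k\|_{L^q}\Big(1+\frac T{2\kappa}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coer}]
Let $b\in\B_\Lambda$. Choose an endpoint $x$ of $b$ which lies in $\Lambda$, and call the other endpoint $y$. Given all other heights, $\phi(x)$ has density proportional to $e^{-K}$, where
\[
K(s)=\sum_{y':\,|y'-x|=1}W(s-\phi(y')),\qquad K''\le2dc_2 .
\]
As a function of $\phi(x)$, the quantity $k(\nabla\phi(b))$ is a translate of $k$ or of its reflection. Apply Lemma~\ref{oned} in the variable $\phi(x)$, with $\kappa=dc_2$ and $w=\nabla v(b)$, and then average over the other heights. By \eqref{W} and $c_1\le c_2$,
\begin{align*}
\ey\big[k(\nabla\phi(b))\,\nabla v(b)^2\big]
&\le\frac{c_1}2\,\ey\big[\nabla v(b)^2\big]+\frac{c_1}{4dc_2}\,\ey\big[(\partial_xv_x-\partial_xv_y)^2\big]\\
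&\le\frac{c_1}2\,\ey\big[\nabla v(b)^2\big]+\frac1{2d}\,\ey\big[(\partial_xv_x)^2+(\partial_xv_y)^2\big].
\end{align*}
Now sum over $b$. Each term $(\partial_xv_x)^2$ occurs at most $2d$ times, and each term $(\partial_xv_y)^2$ with $y\ne x$ occurs at most once. Hence
\[
\ey\sum_{b}k(\nabla\phi(b))\,\nabla v(b)^2\le\frac{c_1}2\,\ey\|\nabla v\|_\Lambda^2+\ey\sum_{x,y}(\partial_xv_y)^2 .
\]
Since $W''\ge c_1-k$, this proves the theorem.
\end{proof}

\section{Dependence on the boundary condition}

In this section we turn coercivity into the following estimate, whose constant depends neither on the volume nor on the boundary condition.

\begin{thm}[Change of boundary condition]\label{stab}
Assume \eqref{A0} and \eqref{Bc}. Let $\Lambda$ be finite, and let $F\in C^1_b(\RR^{\B_\Lambda})$ satisfy $\sum_b(\partial_bF)^2\le M^2$ everywhere. Then for all $\psi,f\in\RR^\zd$,
\[
|\nu_{\Lambda,\psi+f}(F)-\nu_{\Lambda,\psi}(F)|\le\gamma M\,\|\nabla f\|_\Lambda .
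\]
\end{thm}

The left-hand side does not involve the values of $f$ in $\Lambda$, so we will be free to choose them. We first recall how $Q$ bounds variances. The lemma is standard (see \cite{He}, and \cite{CFM} for the density argument), and we include its proof.

\begin{lemma}\label{varl}
Assume \eqref{A0}, \eqref{Bc} and \eqref{S}. Let $G\in C^1(\RR^\Lambda)$ be square integrable under $\nu_{\Lambda,\psi}$, and let $R\ge0$. Suppose that
\[
\Big|\ey\sum_{x\in\Lambda}v_x\,\partial_xG\Big|\le R\,Q(v,v)^{1/2}
\]
for every compactly supported vector field $v$ with $v_y=0$ for $y\in\partial\Lambda$. Then $\var G\le R^2$.
\end{lemma}

\begin{proof}
Let $L=\sum_{x\in\Lambda}(\partial_x^2-\partial_xH\,\partial_x)$. For $p\in C_c^\infty(\RR^\Lambda)$, put $v_x=\partial_xp$ on $\Lambda$ and $v_y=0$ on $\partial\Lambda$. Integration by parts gives
\begin{equation}\label{ibp}
\ey[\Phi\,Lp]=-\ey\sum_{x\in\Lambda} v_x\,\partial_x\Phi\qquad\text{for all }\Phi\in C^1(\RR^\Lambda).
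\end{equation}
Take $\Phi=Lp$ and use $\partial_xLp=Lv_x-\sum_{y\in\Lambda}v_y\,\partial_x\partial_yH$. A second integration by parts gives Bochner's formula
\[
\ey[(Lp)^2]=\ey\sum_{x,y\in\Lambda}\big((\partial_yv_x)^2+v_xv_y\,\partial_x\partial_yH\big)=Q(v,v).
\]
By \eqref{ibp} and the hypothesis, $|\ey[G\,Lp]|\le R\,\ey[(Lp)^2]^{1/2}$. It is therefore enough to show that $G-\ey G$ is an $L^2$ limit of functions $Lp$.

Let $r\in L^2(\nu_{\Lambda,\psi})$ be orthogonal to every $Lp$; we must show that $r$ is constant. We have $Lr=0$ in the sense of distributions, so $r$ is smooth. Write $D=(\partial_x)_{x\in\Lambda}$. For $\zeta\in C_c^\infty(\RR^\Lambda)$, \eqref{ibp} with $\Phi=r$ and $p=\zeta^2r$ gives
\[
\ey|D(\zeta r)|^2=\ey\big[r^2|D\zeta|^2\big]+\ey\big[Dr\cdot D(\zeta^2r)\big]=\ey\big[r^2|D\zeta|^2\big].
\]
Choose $\zeta$ equal to $1$ on the ball of radius $n$, with $|D\zeta|\le1/n$. Letting $n\to\infty$ gives $Dr=0$.
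\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Suppose first that \eqref{S} holds. The substitution $\phi\mapsto\phi+tf$ shows that
\[
m(t):=\nu_{\Lambda,\psi+tf}(F)=
\frac{\int F(\nabla\phi+t\nabla f)\,e^{-H(\phi+tf)}\rmd\phi_\Lambda}{\int e^{-H(\phi+tf)}\rmd\phi_\Lambda},
\]
where $\phi=\psi$ outside $\Lambda$. By \eqref{A0} and \eqref{S} we may differentiate under the integrals. From now on $\ey$, $\var$, $\cov$ and $Q$ refer to $\nu_{\Lambda,\psi+tf}$. We obtain
\begin{equation}\label{der}
m'(t)=\ey\sum_b\partial_bF\,\nabla f(b)-\cov(F,G),\qquad
G:=\sum_bW'(\nabla\phi(b))\,\nabla f(b),
\end{equation}
with sums over $\B_\Lambda$. The first term is at most $M\|\nabla f\|_\Lambda$ in absolute value.

We bound the two variances by Lemma~\ref{varl}. Let $v$ be as in that lemma. By the chain rule and Theorem~\ref{coer},
\[
\Big|\ey\sum_xv_x\,\partial_xF\Big|=\Big|\ey\sum_b\partial_bF\,\nabla v(b)\Big|
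\le M\big(\ey\|\nabla v\|_\Lambda^2\big)^{1/2}\le M\sqrt{2/c_1}\;Q(v,v)^{1/2}.
\]
Next regard $f$ as a vector field which does not depend on $\phi$. Then $Q(f,f)\le c_2\|\nabla f\|_\Lambda^2$. The form $Q$ is non-negative by Theorem~\ref{coer}, so the Cauchy--Schwarz inequality applies to it:
\[
\Big|\ey\sum_xv_x\,\partial_xG\Big|=|Q(v,f)|\le\sqrt{c_2}\,\|\nabla f\|_\Lambda\,Q(v,v)^{1/2}.
\]
Thus $\var F\le2M^2/c_1$ and $\var G\le c_2\|\nabla f\|_\Lambda^2$. Now \eqref{der} gives $|m'(t)|\le\gamma M\|\nabla f\|_\Lambda$, and we integrate over $t\in[0,1]$.

To remove \eqref{S}, let $W_\epsilon=W*\theta_\epsilon$, where $\theta_\epsilon$ is a smooth even probability density supported in $[-\epsilon,\epsilon]$. Then $W_\epsilon$ is smooth and even, and
\[
W_\epsilon(s)\ge2\beta(As^2-B),\qquad c_1-k*\theta_\epsilon\le W_\epsilon''\le c_2 .
\]
The function $k*\theta_\epsilon$ is bounded, and its $L^q$ norm is at most that of $k$. So $W_\epsilon/(2\beta)$ satisfies \eqref{A0} and \eqref{Bc} with the same constants, and $W_\epsilon$ satisfies \eqref{S}. The estimate therefore holds for $W_\epsilon$. Since $W_\epsilon\to W$ pointwise, it passes to the limit by dominated convergence.
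\end{proof}

\section{Uniqueness of ergodic component}

We prove Theorem~\ref{lip} in two steps. First we join typical boundary conditions of the two measures by a function of small energy. Then we apply Theorem~\ref{stab} to a sum of translates of the observable.

Let $\mu$ and $\bar\mu$ be as in Theorem~\ref{lip}. Take independent fields $\eta$ and $\bar\eta$ with these laws, write $\mathbb E$ for their joint expectation, and put $\psi=\phi^\eta$ and $\bar\psi=\phi^{\bar\eta}$. Let $\Lambda_N=\{1,\dots,N\}^d$.

\subsection{Step 1: Joining the boundary conditions}

\begin{lemma}\label{interp}
For every $\epsilon>0$ there are random functions $f_N$ on $\zd$ such that $\psi+f_N=\bar\psi$ outside $\Lambda_N$ and
\[
\limsup_{N\to\infty}N^{-d}\,\mathbb E\|\nabla f_N\|_{\Lambda_N}^2\le|u-\bar u|^2+\epsilon .
\]
\end{lemma}

\begin{proof}
Put $h=\bar\psi-\psi$ and $h_\ell(x)=\ell^{-d}\sum_{z\in\Lambda_\ell}h(x+z)$. Then $\nabla_ih_\ell(x)$ is the difference of a spatial average of $\bar\eta$ and one of $\eta$, and its law does not depend on $x$. By the mean ergodic theorem, applied to $\mu$ and $\bar\mu$ separately, it converges in $L^2$ to $\bar u_i-u_i$ as $\ell\to\infty$. Fix $\ell$ so large that
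\[
\sum_{i=1}^d\mathbb E\big[(\nabla_ih_\ell(0))^2\big]\le|u-\bar u|^2+\epsilon .
\]
Define $f_N=h_\ell$ in $\Lambda_N$ and $f_N=h$ outside $\Lambda_N$.

The bonds with both endpoints in $\Lambda_N$ contribute at most $N^d(|u-\bar u|^2+\epsilon)$ to $\mathbb E\|\nabla f_N\|^2_{\Lambda_N}$. There are $2dN^{d-1}$ further bonds, each joining some $x\in\Lambda_N$ to some $y\notin\Lambda_N$. For such a bond, $h_\ell(x)-h(y)$ is the average of the differences $h(x+z)-h(y)$, $z\in\Lambda_\ell$. Each difference is a sum of at most $d\ell+1$ nearest-neighbour increments of $h$. Hence
\[
\mathbb E\big[(h_\ell(x)-h(y))^2\big]\le(d\ell+1)^2\max_i\mathbb E\big[(\nabla_ih(0))^2\big]<\infty ,
\]
and these bonds contribute $O(N^{d-1})$ in total.
\end{proof}

\subsection{Step 2: Comparing the two measures}

\begin{proof}[Proof of Theorem~\ref{lip}]
Let $F\in C_b^1$ depend on the bonds in a finite set $S$. Put
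\[
\Gamma_N=\{x\in\Lambda_N:S+x\subset\B_{\Lambda_N}\},\qquad
F_N(\eta)=\sum_{x\in\Gamma_N}F\big(\eta(\cdot+x)\big).
\]
Then $|\Gamma_N|/N^d\to1$ and $|\B_{\Lambda_N}|/N^d\to d$. Also $|\partial_bF_N|\le[F]$ for every $b$, so Theorem~\ref{stab} applies to $F_N$ with $M=[F]\,|\B_{\Lambda_N}|^{1/2}$.

Take $f_N$ from Lemma~\ref{interp}, and note that $\nu_{\Lambda_N,\bar\psi}=\nu_{\Lambda_N,\psi+f_N}$. By shift-invariance, \eqref{dlr} and Theorem~\ref{stab},
\begin{align*}
|\Gamma_N|\,|\bar\mu(F)-\mu(F)|
&=\big|\mathbb E\big[\nu_{\Lambda_N,\psi+f_N}(F_N)-\nu_{\Lambda_N,\psi}(F_N)\big]\big|\\
&\le\gamma\,[F]\,|\B_{\Lambda_N}|^{1/2}\big(\mathbb E\|\nabla f_N\|_{\Lambda_N}^2\big)^{1/2}.
\end{align*}
Divide by $N^d$, let $N\to\infty$, and then let $\epsilon\to0$. This gives the stated inequality. If $u=\bar u$, the two measures agree on $C^1_b$. They then have the same finite-dimensional distributions, so $\mu=\bar\mu$.
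\end{proof}

\begin{rem}[A condition on $g'$]\label{rem:g'}
We saw that \eqref{A3} and $g''\le0$ together force $g'=0$. The proof also covers a condition of the form \eqref{A3} with no sign assumption on $g''$, and with a different constant. Suppose that $U=V+g$ satisfies \eqref{A0} and that, for some $0<C_1\le C_2$,
\[
V''\ge C_1,\qquad U''\le C_2,\qquad(2d\beta C_2)^{\frac34}\|g'\|_{L^2(\RR)}\le C_1/6 .
\]
Take $k=-2\beta g''$, so that $W''\ge c_1-k$, and let $\kappa=dc_2$. In the last line of the proof of Lemma~\ref{oned}, integrate by parts and use \eqref{sup} to get
\[
\int kz^2=4\beta\int g'zz'\le4\beta\|g'\|_{L^2}(\kappa+T)^{3/4}
\le\frac{c_1}3\Big(1+\frac{3T}{4\kappa}\Big)\le\frac{c_1}2\Big(1+\frac T{2\kappa}\Big).
\]
This is exactly the bound used in the proof of Theorem~\ref{coer}. Mollification does not increase $\|g'\|_{L^2}$, and $g''*\theta_\epsilon=g'*\theta_\epsilon'$ is bounded. Hence Theorems~\ref{stab} and~\ref{lip} hold for these potentials as well.
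\end{rem}

\end{document}
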